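\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{Multipliers without Coprimality\\ and the Completion of Strassler's Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the multiplier theorem for group rings with cyclotomic coefficients to all finite abelian groups, whether or not the order is coprime to the weight. We also decide, without computer searches, the ten remaining open cases of circulant weighing matrices of order at most $200$ and weight at most $100$. Nine do not exist. The tenth belongs to an infinite family which also contains a $CW(120,36)$, previously reported not to exist.
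\end{abstract}

\noindent{\bf Mathematics Subject Classification: 05B10, 05B20}\\
{\bf Keywords: weighing matrices, circulant matrices, multipliers}

\section{Introduction}
A \textbf{circulant weighing matrix} $CW(v,n)$ is a circulant $v\times v$ matrix $M$ over $\{0,\pm1\}$ with $MM^T=nI$. The number $n$ is its \textbf{weight}. Strassler \cite{Str} tabulated the existence problem for $v\le200$ and $n\le100$, and Tan's version of the table \cite{Tan} left $34$ cases open. Twelve were settled by Arasu, Gordon and Zhang \cite{AGZ}, eight by Tan \cite{Tan2}, and four by Gordon \cite{Gor}. We settle the other ten.

\begin{thm}\label{table}
\begin{enumerate}
\item[(a)] A proper $CW(60m,36)$ exists for every $m\ge2$. In particular, $CW(120,36)$ and $CW(180,36)$ exist.
\item[(b)] There is no $CW(195,81)$, no $CW(198,81)$, and no $CW(v,100)$ for $v=112,120,155,156,165,182,195$.
\end{enumerate}
\end{thm}

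Part (a) disproves the computer-assisted assertion in \cite[Section 4.3]{Tan} that there is no $CW(120,36)$. Gordon \cite{Gor} mentions further recent constructions by other authors. We have not seen these and cannot exclude an overlap with (a).

\medskip

A central tool in this area is Tan's generalized multiplier theorem \cite[Thm.~3.4]{Tan}, which builds on McFarland \cite{McF} and Arasu and Ma \cite{AM}. It requires the weight $n$ to be coprime to the order of the group $G$, and it is used in this form in \cite{Tan2,Gor}. Theorem \ref{main} shows that its conclusion holds for \emph{every} abelian $G$ modulo the subgroup
$$G[n]=\{g\in G: g^n=1\}.$$
Tan's theorem is the case $G[n]=1$. Deriving a multiplier from that case alone requires factoring out the whole Sylow $p$-subgroup for each $p\mid n$. For circulant matrices we reduce the subgroup further, to one that is best possible when $\sqrt n$ is squarefree.

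Statements quoted from the literature are called Results.

\section{Preliminaries}
All groups are finite and abelian, $C_v$ is cyclic of order $v$, and $\zeta_u$ is a primitive $u$-th root of unity. The product of the primes dividing $n$ is $\rad(n)$. A subset of $G$ is identified with its sum in the group ring.

Let $X=\sum X_gg\in\Z[\zeta_u][G]$ and $v=\lcm(u,\exp G)$. For $t$ coprime to $v$, let $\sigma_t$ be the automorphism $\zeta_v\mapsto\zeta_v^t$, and put
$$X^{(t)}=\sum X_g^{\sigma_t}g^t,\qquad X^*=X^{(-1)}.$$
The \textbf{augmentation} of $X$ is $\sum X_g$. The elements $\pm\zeta_u^eg$ are the \textbf{trivial units}, and their products with $X$ are its \textbf{translates}. We call $t$ a \textbf{multiplier} of $X$ if $X^{(t)}$ is a translate of $X$, and say that $t$ \textbf{fixes} $X$ if $X^{(t)}=X$.

Suppose $XX^*=n$, a positive integer. We call $t$ \textbf{admissible} for $X$ if $\sigma_t$ fixes every prime ideal of $\Z[\zeta_v]$ dividing $n$. By the decomposition law, this means that for each prime $p\mid n$, the number $t$ is congruent to a power of $p$ modulo the $p$-free part of $v$. An integer $k$ is \textbf{self-conjugate} modulo $v$ if $-1$ is such a power for each prime $p\mid k$.

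A $CW(v,n)$ is the same as an element $X\in\Z[C_v]$ with coefficients $0,\pm1$ and $XX^*=n$. It is \textbf{proper} if its support lies in no coset of a proper subgroup. For $d\mid v$ we write $\rho_d(X)$ for its image in $\Z[C_d]$. The coefficients of $\rho_d(X)$ are bounded in absolute value by $v/d$.

\begin{re}[{\cite[Lem.~3.3]{Tan}}]\label{unit}
If $X\in\Z[\zeta_u][G]$ and $XX^*=1$, then $X$ is a trivial unit.
\end{re}

Turyn's lemma \cite{Tur} and Fourier inversion give the following.

\begin{re}\label{turyn}
Let $X\in\Z[\zeta_u][G]$, $XX^*=n$ and $k^2\mid n$. If $k$ is coprime to $|G|$ and self-conjugate modulo $\lcm(u,\exp G)$, then $k$ divides $X$. If also $k^2=n$, then $X/k$ is a trivial unit.
\end{re}

\begin{re}[{\cite[Thm.~3.4]{Tan}}]\label{tan}
If $X\in\Z[\zeta_u][G]$, $XX^*=n$ and $\gcd(n,|G|)=1$, then every admissible $t$ is a multiplier of $X$.
\end{re}

We need two more standard facts.

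\begin{lem}\label{fix}
Let $X\in\Z[\zeta_u][K\times H]$ with $XX^*=n$. Let $T\le(\Z/v\Z)^\times$ be a group of multipliers of $X$ with $\gcd(|T|,|H|)=1$. If $T$ fixes the image of $X$ in $\Z[\zeta_u][K]$, then $T$ fixes $hX$ for some $h\in H$.
\end{lem}
\begin{proof}
Write $X^{(t)}=\epsilon_tX$. The image of $X$ is not a zero divisor, so $\epsilon_t\in H$. The map $t\mapsto\epsilon_t$ is a cocycle, and $H^1(T,H)=0$ by coprimality. Hence $\epsilon_t=h^{1-t}$ for some $h\in H$ and all $t\in T$.
\end{proof}

\begin{lem}\label{coord}
Let $p$ be prime, and let $\kappa:\Z[C_{p^b}\times H]\to\Z[\zeta_{p^b}][H]$ send a generator of $C_{p^b}$ to $\zeta_{p^b}$. If the coefficients of $X$ are bounded by $a$, then those of $\kappa(X)$ have coordinates bounded by $2a$ in the power basis.
\end{lem}
\begin{proof}
Reduction modulo the cyclotomic polynomial expresses each coordinate as a difference of two coefficients.
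\end{proof}

Every translate of $\kappa(X)$ is the image of a translate of $X$, so we may translate $\kappa(X)$ freely.

\section{Multiplier Theorems}

\begin{thm}\label{main}
Let $G$ be any finite abelian group, let $X\in\Z[\zeta_u][G]$ satisfy $XX^*=n$, and let $t$ be admissible for $X$.
\begin{enumerate}
\item[(a)] $t$ is a multiplier of the image of $X$ in $\Z[\zeta_u][G/G[n]]$.
\item[(b)] If $G$ is cyclic and $\gcd(u,n)=1$, then $G[n]$ can be replaced by $G[n/\rad(n)]$.
\end{enumerate}
\end{thm}

The idea of comparing character values at a prime dividing both $n$ and $|G|$ comes from the character comparison lemma in OpenAI's proof of the circulant Hadamard conjecture \cite[Section 3]{OAI}. That lemma concerns cyclic groups and unramified coefficients, and Lemma \ref{cyclic} below is a variant of it, proved by the same descent. Part (a) has neither restriction and needs a different argument.

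\medskip

Fix a prime $p$ and a $p$-adic absolute value $|\cdot|_p$ on $\overline\Q$. For $m\ge1$ put
$$\pi_m=|\zeta_{p^m}-1|_p=|p|_p^{1/(p^{m-1}(p-1))}.$$
Distinct roots of unity have distance at least $\pi_1$. For a tuple $J=(j_1,\dots,j_r)$ of non-negative integers, let
$$\Gamma_J=\{(x_1,\dots,x_r): x_i^{p^{j_i}}=1\text{ for all }i\},\qquad y_i=\frac{x_i-1}{\zeta_{p^{j_i+1}}-1}.$$
For $f\in\overline\Q[x_1,\dots,x_r]$, let $\|f\|$ be the largest absolute value of a coefficient of $f$ as a polynomial in the $y_i$. Call $f$ \textbf{$J$-flat} if
$$\|f-f(\mathbf 1)\|<|f(\mathbf 1)|_p,\qquad \mathbf 1=(1,\dots,1).$$
Equivalently, after scaling to norm $1$, it reduces to a nonzero constant over the residue field. Hence a product is $J$-flat if and only if its factors are.

\begin{lem}\label{rigid}
Let $f$ be $J$-flat with $f(\mathbf 1)=1$. If all values of $f$ on $\Gamma_J$ are roots of unity, then $f$ restricts to a character of $\Gamma_J$.
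\end{lem}
\begin{proof}
We use induction on $\sum j_i$, the case $J=0$ being trivial. Assume that $j=j_1\ge1$ is the largest entry. On $\Gamma_J$ we have $|y_i|_p\le|p|_p^{1/p^{j_i}}\le\pi_{j+1}$. So for every polynomial $g$,
\begin{equation}\label{lip}
|g(x)-g(\mathbf 1)|_p\le\pi_{j+1}\|g\|\qquad(x\in\Gamma_J).
\end{equation}
Let $\tau$ multiply $x_1$ by $\zeta_p$. This adds to $y_1$ a polynomial of norm $\pi_1/\pi_{j+1}<1$. As $\|f-1\|<1$, the polynomial $g=f\circ\tau-f$ has $\|g\|<\pi_1/\pi_{j+1}$. For $x\in\Gamma_J$,
$$\frac{f(\tau x)}{f(x)}-f(\tau\mathbf 1)=\frac{g(x)-g(\mathbf 1)-g(\mathbf 1)(f(x)-1)}{f(x)}.$$
By (\ref{lip}), applied to $g$ and $f$, the right side has absolute value less than $\pi_1$. The left side is a difference of roots of unity, so it vanishes. Thus $f(\tau x)=\lambda f(x)$ on $\Gamma_J$, with $\lambda$ constant and $\lambda^p=1$. Multiplying $f$ by a power of the $J$-flat polynomial $x_1$, we may assume $\lambda=1$.

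Put $w=(x_1^p-1)/(\zeta_{p^j}-1)$. As a polynomial in $y_1$ it has degree $p$, norm $1$, and leading coefficient of absolute value $1$. Repeated division by $w$ gives
$$f=1+\sum_{i=0}^{p-1}a_i(w,y_2,\dots,y_r)\,y_1^i,$$
where all coefficients of the $a_i$ have absolute value less than $1$. On a $\tau$-orbit in $\Gamma_J$, both $f$ and the $a_i$ are constant, while $y_1$ takes $p$ distinct values. Hence $f=1+a_0$ on $\Gamma_J$. As a polynomial in $x_1^p,x_2,\dots,x_r$, the element $1+a_0$ is $(j_1-1,j_2,\dots,j_r)$-flat, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For a character $\chi$ of $G$, the numbers $\chi(X^{(t)})=\chi(X)^{\sigma_t}$ and $\chi(X)$ generate the same ideal. By Kronecker's theorem,
$$U(\chi)=\chi(X^{(t)})/\chi(X)=\chi(X^{(t)}X^*)/n$$
is a root of unity. Let $B$ be the group of characters trivial on $G[n]$, with Sylow subgroups $B_p$.

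Fix $\chi$ and a prime $p$, and let $p^e\,\|\,n$, where $e\ge0$. Write $G=\langle g_1\rangle\times\dots\times\langle g_r\rangle\times H$, where $g_i$ has order $p^{j_i+e}$ with $j_i\ge1$, and $p^{e+1}\nmid\exp H$. Then $B_p$ is trivial on $H$, and $\psi\mapsto(\psi(g_i))_i$ identifies $B_p$ with $\Gamma_J$.

Substitute $\chi(g_i)x_i$ for $g_i$ and $\chi(h)$ for $h\in H$. Then $X,X^*,X^{(t)},X^{(-t)}$ are represented by polynomials $F_1,\dots,F_4$ over the algebraic integers, with
$$F_1F_2\equiv F_3F_4\equiv n\pmod{x_1^{p^{j_1+e}}-1,\dots,x_r^{p^{j_r+e}}-1}.$$
For $\|z-1\|\le1$, the binomial theorem gives
$$\|z^p-1\|\le\max(\|z-1\|^p,\ |p|_p\|z-1\|).$$
Starting from $\|x_i-1\|=\pi_{j_i+1}$, we get $\|x_i^{p^{j_i}}-1\|\le\pi_1$, and then
$$\|x_i^{p^{j_i+e}}-1\|\le\pi_1|p|_p^e<|n|_p.$$
So $F_1F_2$ and $F_3F_4$ are $J$-flat, and hence so is $F_2F_3$. By Lemma \ref{rigid}, the map $\psi\mapsto U(\chi\psi)/U(\chi)$ is a character of $B_p$.

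For $\psi\in B_p$ and $\psi'\in B_q$, it follows that
$$\frac{U(\chi\psi\psi')\,U(\chi)}{U(\chi\psi)\,U(\chi\psi')}=1.$$
This is immediate if $p=q$. Otherwise the order of the left side is a power of both $p$ and $q$. Hence $U/U(1)$ is a character of $B$, say $\chi\mapsto\chi(g)$ with $g\in G$. Also $U(1)$ is a root of unity in $\Q(\zeta_u)$. Thus $X^{(t)}$ and the translate $U(1)gX$ agree at every character of $G/G[n]$.
\end{proof}

\begin{lem}\label{cyclic}
Let $R$ be a discrete valuation ring with maximal ideal $pR$. Suppose $F,F'\in R[C_{p^b}]$ and $FF'\in p^eR^\times$ with $e\ge1$. Put $c=\max(0,b-e+1)$. Then the images of $F$ and $F'$ in $R[C_{p^c}]$ are powers of $p$ times units.
\end{lem}
\begin{proof}
The case $b=0$ is clear. If $e=1$, one factor has unit augmentation, so it is a unit of the local ring $R[C_{p^b}]$, and the claim follows.

Otherwise $FF'=0$ in $(R/pR)[x]/(x-1)^{p^b}$. So modulo $p$ one factor is divisible by $(x-1)^{p^{b-1}}$, and its image in $R[C_{p^{b-1}}]$ is divisible by $p$. Divide that image by $p$ and apply induction with $(b-1,e-1)$.
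\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $Y$ be the image of $X$ modulo $G[n/\rad(n)]$, and put $V=Y^{(t)}Y^*/n$. Since $VV^*=1$ and $Y^{(t)}=VY$, it suffices by Result \ref{unit} to show that $V$ is integral at each prime $p\mid n$.

Let $p^e\,\|\,n$ and $G=C_{p^b}\times H$ with $p\nmid|H|$. The quotient group is $C_{p^c}\times H'$, with $c$ as in Lemma \ref{cyclic} and $H'$ a quotient of $H$. Let $R$ be the localization of $\Z[\zeta_u,\zeta_{|H|}]$ at any prime above $p$. Its maximal ideal is $pR$.

For each character $\chi$ of $H'$, Lemma \ref{cyclic} shows that $\chi(Y)$ and $\chi(Y^{(t)})$ are associates in $R[C_{p^c}]$ of their augmentations. These augmentations are conjugate under $\sigma_t$, so they have the same valuation. Hence $\chi(V)\in R[C_{p^c}]$, and Fourier inversion over $H'$ finishes the proof.
\end{proof}

\begin{cor}\label{factor}
Let $X\in\Z[\zeta_u][C_{p^b}\times H]$ and $XX^*=n$, where $p\nmid u|H|$, $p^e\,\|\,n$ and $1\le e\le b$. Suppose $W\in\Z[\zeta_u][H]$ satisfies $WW^*=p^e$ and divides the image of $X$ in $\Z[\zeta_u][H]$. Then $W$ divides the image $Y$ of $X$ in $\Z[\zeta_u][C_{p^{b-e+1}}\times H]$.
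\end{cor}
\begin{proof}
Take $R$ as above and a character $\chi$ of $H$. Then $\chi(Y)$ is an associate of its augmentation, which is a multiple of $\chi(W)$. By inversion over $H$, the element $YW^*/p^e$ is integral.
\end{proof}

\begin{remark}
For an odd prime $p$, let $X=\sum_{x=0}^{p-1}\zeta_p^{x^2}g^x\in\Z[\zeta_p][C_p]$. Then $XX^*=p$, and $-1$ is admissible but is not a multiplier. So the subgroup of (b) cannot be used in (a).

Part (b) is best possible for $n=k^2$ with $k>1$ squarefree. Take a prime $q>k$ and $m$ so large that $q\mid\ord_{q^m}(p)$ for all primes $p\mid k$. Let $h$ have order $q^m$, and put $X=k+C_k(h-1)\in\Z[C_k\times\langle h\rangle]$. Any $t\equiv1\pmod k$ of order $q$ modulo $q^m$ is admissible. We have $\chi(X)=k\chi(h)$ if $\chi$ is trivial on $C_k$, and $\chi(X)=k$ otherwise. So $t$ is not a multiplier modulo any proper subgroup of $C_k=G[n/\rad(n)]$. We do not know the smallest possible subgroup for general $n$.
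\end{remark}

\section{Results}
We now prove Theorem \ref{table}. The construction comes first. The non-existence proofs follow, grouped by method. Unless stated otherwise, $z,\gamma,\delta$ are group elements of orders $4,3,5$.

\subsection{A Construction of Weight 36}
We use an orthogonal family in the sense of Leung and Schmidt \cite{LS}. The closest earlier result is the family $CW(48m,36)$ of Schmidt and Smith \cite{SS}.

\begin{thm}\label{exist}
There is a proper $CW(60m,36)$ for every $m\ge2$.
\end{thm}
\begin{proof}
In $\Z[C_{60}]$ put $P=\delta+\delta^4$, $Q=\delta^2+\delta^3$, and
\begin{align*}
A&=\gamma-\gamma^2+\gamma P+(\gamma^2-\gamma-1)Q,\\
B&=\gamma^2-\gamma+(\gamma-\gamma^2-1)P+\gamma^2Q,\\
D&=-1+\gamma^2P+\gamma Q,\\
X_0&=A+z^2B+(z-z^3)D.
\end{align*}
The coefficients of $X_0$ are $0,\pm1$. From $P^2=2+Q$, $Q^2=2+P$ and $PQ=P+Q$ we obtain
\begin{gather*}
A+B=(3-C_3)(\gamma P+\gamma^2Q),\qquad A-B=(Q-P)D,\\
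DD^*=4+C_5,\qquad (Q-P)^2=5-C_5.
\end{gather*}

Let $\chi$ be a character. If $\chi(z)=\pm i$, then $\chi(X_0)=\chi(D)(\chi(Q-P)\pm2i)$. Since $\chi(Q-P)$ is real and $\chi(C_5)\in\{0,5\}$,
$$|\chi(X_0)|^2=(4+\chi(C_5))(9-\chi(C_5))=36.$$
If $\chi(z)=\pm1$, then $\chi(X_0)=\chi(A+B)$. This is $0$ when $\chi(\gamma)=1$. Otherwise it is $-6$ or $3(1\pm\sqrt{-15})/2$, of modulus $6$.

Thus $\chi(X_0)=0$ if $\chi$ is trivial on $C_6=\langle z^2,\gamma\rangle$, and $|\chi(X_0)|=6$ otherwise. Let $y$ generate $C_{60m}$, and put
$$X=X_0+yC_6.$$
Every character value of $X$ has modulus $6$. The two summands have disjoint supports, as $y\notin C_{60}$. The quotients of the support elements $\gamma,\gamma^2,y$ generate $C_{60m}$, so $X$ is proper.
\end{proof}

Explicitly, number the positions of the first row from $0$. One such row has $+1$ at the positions $1+10mj$ for $0\le j\le5$, and at position $mj$ it has
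\begin{align*}
+1&\quad\text{for } j=2,4,7,8,10,11,16,20,32,34,38,43,45,46,59,\\
-1&\quad\text{for } j=13,15,18,22,24,29,36,37,40,41,42,44,50,56,58.
\end{align*}
All its other entries are $0$.

\subsection{Multiplier Method}
In Theorems \ref{w81} and \ref{five}, multipliers force the coefficients into a subfield, in the spirit of \cite[Thm.~4.3]{Tan}.

\begin{thm}\label{w81}
There is no $CW(3^mw,81)$ for $m\ge1$ and $w\in\{22,65\}$. In particular, there is no $CW(198,81)$ and no $CW(195,81)$.
\end{thm}
\begin{proof}
Let $X$ be such a matrix, and put $A=\kappa(X)\in\Z[\zeta_{3^m}][K\times H]$, where $(K,H)=(C_2,C_{11})$ or $(C_5,C_{13})$. By Result \ref{turyn} we may assume that the image of $A$ over $K$ is $9$.

The units modulo $3^mw$ that are powers of $3$ modulo $w$ are admissible, and they form a group of order coprime to $|H|$. By Result \ref{tan} and Lemma \ref{fix}, we may assume that this group fixes $A$. Then $A\in\Z[C_w]$, and $A$ is constant on the orbits of $g\mapsto g^3$. Its coefficients are bounded by $2$, by Lemma \ref{coord}.

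Let $w=22$. Each coset of $C_{11}$ has orbits of sizes $1,5,5$, with coefficients $a_i,b_i,c_i$, say, for $i=0,1$. The image over $K$ gives
$$a_0+5(b_0+c_0)=9,\qquad a_1+5(b_1+c_1)=0.$$
So $a_0=-1$, $b_0+c_0=2$ and $a_1=0$. The squares of the coefficients of $A$ sum to at most $1+5\cdot4+5\cdot8<81$, a contradiction.

Let $w=65$. Then $A=\sum_{i=0}^4(a_i+b_i(C_5-1))O_i$, where $O_0=1$ and $O_1,\dots,O_4$ are the orbits of size $3$ in $C_{13}$. The image over $K$ gives $a_0\equiv b_0\equiv0\pmod3$. Hence $a_0=b_0=0$ and $\sum b_i=0$. The coefficients of $1$ and $\delta$ in $AA^*$ give
$$\sum a_i^2+4\sum b_i^2=27,\qquad 2\sum a_ib_i+3\sum b_i^2=0.$$
As $\sum b_i^2$ is even, $\sum a_i^2\equiv3\pmod 8$. A sum of four terms from $\{0,1,4\}$ with this property equals $3$. Thus $\sum b_i^2=6$ and $\sum a_ib_i=-9$, contrary to the Cauchy--Schwarz inequality.
\end{proof}

\begin{thm}\label{five}
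Let $\gcd(w,10)=1$ and $s=\ord_w(2)$.
\begin{enumerate}
\item[(a)] If $s$ is odd, every $CW(5w,100)$ has a translate in $\Z[C_w]$.
\item[(b)] If $s\equiv2\pmod4$ and $2$ is self-conjugate modulo $w$, there is no $CW(5w,100)$.
\end{enumerate}
In particular, there is no $CW(155,100)$ and no $CW(165,100)$.
\end{thm}
\begin{proof}
Let $X$ be a $CW(5w,100)$. By Result \ref{turyn}, we may assume that $\kappa(X)\in\Z[\zeta_5][C_w]$ has augmentation $10$. By Result \ref{tan} and Lemma \ref{fix}, we may assume that the admissible number $2^s$ fixes $\kappa(X)$. Its coefficients are then rational in case (a) and real in case (b). Hence
$$X=\sum_{g\in C_w}\bigl(a_g+b_g(\delta+\delta^4)+c_g(\delta^2+\delta^3)\bigr)g,$$
with $b_g=c_g$ in case (a).

In case (a), the coefficient of $\delta$ in $XX^*$ is $\sum(2a_gb_g+3b_g^2)=0$. Each term with $b_g\ne0$ is positive, so all $b_g$ vanish.

In case (b), $2$ divides $\rho_w(X)$, so all $a_g$ vanish. The coefficients of $\delta$ and $\delta^2$ in $XX^*$ give $\sum b_g^2=\sum c_g^2=-2\sum b_gc_g$. Then the weight $2\sum(b_g^2+c_g^2)$ is divisible by $8$, a contradiction.

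Finally, $\ord_{31}(2)=5$ and $31<100$, while $\ord_{33}(2)=10$ and $2^5\equiv-1\pmod{33}$.
\end{proof}

In the next two proofs, $\Delta$ and $\Delta^*$ are the two orbits of size $3$ of $g\mapsto g^2$ on $C_7$.

\begin{thm}\label{t112}
There is no $CW(7\cdot2^m,100)$ for $m\ge3$. In particular, there is no $CW(112,100)$.
\end{thm}
\begin{proof}
Let $X$ be such a matrix, and let $\alpha$ be the augmentation of $Y=\kappa(X)\in\Z[\zeta_{2^m}][C_7]$. In $\Z[\zeta_{2^m}]$ the prime $2$ is totally ramified, and the primes above $5$ are $(2\pm i)$. By Kronecker's theorem, we may translate so that $\alpha\in\{10,8\pm6i\}$.

The number $25$ is admissible. It generates the group of all $t\equiv1\pmod8$ with $t\equiv1,2,4\pmod7$. By Result \ref{tan} and Lemma \ref{fix}, we may assume
$$Y=a+b\Delta+c\Delta^*,\qquad a,b,c\in\Z[\zeta_8].$$
Now $a+3(b+c)=\alpha$, and the coordinates of $a$ are bounded by $2$. So $a\in\{1,-2\}$ if $\alpha=10$, and $a\in\{2,-1\}$ otherwise.

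Put $x=2a-b-c=(7a-\alpha)/3$ and $y=b-c$. Both character values $(x\pm y\sqrt{-7})/2$ have modulus $10$. Hence $|x|^2+7|y|^2=400$ and $x\bar y$ is real. Thus $|x|^2|y|^2=(x\bar y)^2$ is a square in $\Q(\sqrt2)$. But the four choices of $a$ give
$$|x|^2|y|^2=1\cdot57,\quad64\cdot48,\quad8\cdot56,\quad29\cdot53,$$
and none of these is a square or twice a square.
\end{proof}

The next proof starts from an automorphism that fixes only some of the primes above $n$, a device familiar from multiplier theorems for difference sets \cite{McF}.

\begin{thm}\label{t182}
There is no $CW(182,100)$.
\end{thm}
\begin{proof}
Let $X$ be one and put $Y=\rho_{91}(X)$. The coefficients of $Y$ are bounded by $2$. Since $\sigma_5$ fixes the primes above $5$, all character values of $Y^{(5)}Y^*$ are divisible by $25$. By inversion, $Y^{(5)}Y^*=25Z$ with $Z\in\Z[C_{91}]$. Then
$$ZZ^*=16,\qquad 4Y^{(5)}=ZY.$$

By Result \ref{tan} and Lemma \ref{fix}, $Z=gZ_0$ with $g\in C_{91}$ and $Z_0^{(2)}=Z_0$. Result \ref{turyn} then gives $\rho_{13}(Z_0)=4$. Every orbit of $2$ outside $C_7$ has size $12$ and projects bijectively onto $C_{13}\setminus\{1\}$. At most one of them lies in the support of $Z_0$, as $24>16$. Since $\rho_{13}(Z_0)=4$, none does.

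So $Z_0\in\Z[C_7]$, and $Z_0^{(5)}=Z_0^{(-2)}=Z_0^*$. Therefore
$$16Y^{(25)}=Z^{(5)}ZY=16g^6Y.$$
Hence $25^2$, which is $2$ modulo $7$ and $1$ modulo $13$, is a multiplier of $Y$. By Result \ref{turyn} and Lemma \ref{fix}, we may assume $\rho_{13}(Y)=10$ and
$$Y=\sum_{h\in C_{13}}(a_h+b_h\Delta+c_h\Delta^*)h.$$
Reducing $\rho_{13}(Y)=10$ modulo $3$ gives $a_h=0$ for $h\ne1$, and $a_1\in\{1,-2\}$. So the identity coefficient of $\rho_7(Y)$ is $1$ or $-2$. But $5$ divides $\rho_7(Y)$ by Result \ref{turyn}.
\end{proof}

\subsection{Divisibility Method}

\begin{thm}\label{t156}
There is no $CW(156,100)$ and no $CW(195,100)$.
\end{thm}
\begin{proof}
Let $X$ be a $CW(156,100)$. By Result \ref{turyn}, $2\mid\rho_{13}(X)$ and $5\mid\rho_{26}(X)$. Corollary \ref{factor}, applied to $\rho_{52}(X)$ with $W=2$, gives $2\mid\rho_{26}(X)$. The coefficients of $\rho_{26}(X)$ are bounded by $6$, so they all vanish, a contradiction.

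Let $X$ be a $CW(195,100)$. Since $2^6\equiv-1\pmod{65}$, we have $\rho_{65}(X)=2Y$, where $Y$ has coefficients $0,\pm1$ and $YY^*=25$. By Result \ref{turyn}, $5$ divides $\kappa(Y)\in\Z[\zeta_5][C_{13}]$. Lemma \ref{coord} forces $\kappa(Y)=0$, a contradiction.
\end{proof}

\begin{thm}\label{t120}
There is no $CW(120,100)$.
\end{thm}
\begin{proof}
Let $X$ be one, put $M=\rho_{60}(X)$, and let $\kappa$ send $\delta$ to $\zeta_5$. The coefficients of $M$ are bounded by $2$.

By Result \ref{turyn}, $2\mid\rho_3(X)$, and $\kappa(\rho_{15}(X))=5W$ with $W\in\Z[\zeta_5][C_3]$ and $WW^*=4$. Corollary \ref{factor}, applied to $\rho_{24}(X)$ and to $\kappa(X)$, gives
$$\rho_{12}(X)=2E,\qquad\kappa(M)=WY,\qquad EE^*=YY^*=25,$$
with $E\in\Z[C_{12}]$ and $Y\in\Z[\zeta_5][C_{12}]$.

\medskip\noindent\textbf{Step 1: the factor $W$.}
We may move trivial units from $W$ to $Y$. By Results \ref{turyn} and \ref{tan} and Lemma \ref{fix}, we may therefore assume that $W$ has augmentation $2$ and is fixed by $2$. Then
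$$W=a+\frac{x+y\sqrt5}2\gamma+\frac{x-y\sqrt5}2\gamma^2$$
with $a,x,y\in\Z$, $a+x=2$ and $2a^2+x^2+5y^2=8$. So $(a,x,y)=(2,0,0)$ or $(1,1,\pm1)$.

By Result \ref{turyn}, after translating $X$ and $Y$ we may assume that the image of $Y$ over $C_6$ is $5$. If $W=2$, then $\kappa(\rho_{30}(X))=10$, whereas Lemma \ref{coord} bounds its coordinates by $8$. Hence $(a,x,y)=(1,1,\pm1)$.

\medskip\noindent\textbf{Step 2: the factor $Y$.}
Since the image of $Y$ over $C_6$ is $5$, we can write
$$2Y=5(1+z^2)+(1-z^2)(R+zS),$$
where $R,S\in\Z[\zeta_5][C_3]$, $R\equiv1\pmod 2$ and $S\equiv0\pmod2$.

The numbers $t=37$ and $t=41$ are admissible for $Y$. Result \ref{tan} and the image over $C_6$ give $Y^{(t)}\in\{Y,z^2Y\}$ for both. The number $41$ inverts $\gamma$ and fixes $z$ and $\zeta_5$, and setting $\gamma=1$ shows that it fixes $Y$. So $R$ and $S$ are invariant under $\gamma\mapsto\gamma^{-1}$. The number $37$ acts trivially on $C_{12}$ and generates the Galois group of $\Q(\zeta_5)$. So the coefficients of $R$ and $S$ either all lie in $\Z$ or all lie in $\sqrt5\,\Z$.

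Let $\beta_1,\beta_2$ be the values of $R+iS$ at $\gamma=1$ and $\gamma=\zeta_3$. They are character values of $Y$, so they have modulus $5$. They determine $R$ and $S$, and $\beta_1-\beta_2$ is three times the coefficient of $\gamma$ in $R+iS$.

Modulo $1-\zeta_5$ we have $\kappa(M)\equiv2E$ and $W\equiv1+3\gamma+3\gamma^2$. Hence
\begin{equation}\label{cong}
E\equiv2(1+C_3)(1-z^2)(R+zS)\pmod{1-\zeta_5}.
\end{equation}

\medskip\noindent\textbf{Step 3: coefficients in $\sqrt5\,\Z$.}
Since $\sqrt5\equiv1\pmod2$, the numbers $\beta_j/\sqrt5$ lie in $\{\pm1\pm2i\}$. They are congruent modulo $3$, hence equal. So $R=\pm\sqrt5$ and $S=\pm2\sqrt5$, and all twelve coefficients of $\kappa(M)=WY$ are nonzero.

By (\ref{cong}), $5\mid E$, so $E=\pm5g$ for some $g\in C_{12}$. The five coefficients of $M$ on $gC_5$ then have sum $\pm10$, so they are equal. Thus the coefficient of $g$ in $\kappa(M)$ is zero, a contradiction.

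\medskip\noindent\textbf{Step 4: coefficients in $\Z$.}
Now $\beta_j\in\{\pm5,\pm3\pm4i\}$ and $\beta_1\equiv\beta_2\pmod3$. Up to the signs of $R$ and $S$, this leaves
$$(R,S)=(5,0),\quad(3,4),\quad(2C_3-3,4).$$
In the first case $\kappa(M)$ has a coefficient $5$, contrary to Lemma \ref{coord}.

In the other two cases, (\ref{cong}) shows that the coefficients of $E$ on each of $zC_3$ and $z^3C_3$ are $\pm(1,-2,-2)$ modulo $5$. Their squares sum to at least $18$. So the squares of the coefficients on $C_3\cup z^2C_3$ sum to at most $7$.

If $R=\pm3$, the coefficients on each of $C_3$ and $z^2C_3$ are $\pm(2,1,1)$ modulo $5$. Their squares sum to at least $12$, a contradiction.

If $R=\pm(2C_3-3)$, this part of $E$ is congruent to $\pm(1-z^2)$ modulo $5$, and hence equal to it. The value of $E$ at $z=i$, $\gamma=1$ is then a Gaussian integer of norm $25$ with real part $\pm2$, which is impossible.
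\end{proof}

This completes the proof of Theorem \ref{table}.

\appendix
\section{Changes to Strassler's table}
With the entries below and the results of \cite{AGZ,Tan2,Gor}, no case marked open in \cite{Tan} remains. We have not re-derived the other entries of the table.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$(v,n)$ & Previous status & Exists & Theorem\\\hline
$(120,36)$ & reported not to exist & yes & \ref{exist}\\
$(180,36)$ & open & yes & \ref{exist}\\
$(195,81)$, $(198,81)$ & open & no & \ref{w81}\\
$(155,100)$, $(165,100)$ & open & no & \ref{five}\\
$(112,100)$ & open & no & \ref{t112}\\
$(182,100)$ & open & no & \ref{t182}\\
$(156,100)$, $(195,100)$ & open & no & \ref{t156}\\
$(120,100)$ & open & no & \ref{t120}\\\hline
\end{tabular}
\end{center}

\end{document}
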